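\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\MU{\mathrm{MU}}
\def\ev{\mathrm{ev}}

\title[Nondegenerate symbols]{Equivariant birational geometry and nondegenerate symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the Kontsevich--Pestun--Tschinkel invariant to a group of symbols with fewer relations, and prove that the lift is universal among local formulas in the weights and Chern numbers of the fixed locus. A cusp form of weight 3 shows that it is not determined by the Burnside symbols of the nonfree locus and the holomorphic Lefschetz numbers.
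\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $A$ be the character group of a nontrivial finite abelian group $G$, and let $n\ge 2$. A {\em $G$-variety} is a smooth irreducible complex projective variety with a regular action of $G$. Unless stated otherwise, it has dimension $n$ and the action is faithful.

Kontsevich, Pestun and Tschinkel \cite{KPT} defined a group $\cB_n(G)$. Its generators are symmetric symbols $[a_1,\ldots,a_n]$ whose entries generate $A$, and its relations, for $2\le k\le n$, are
\begin{itemize}
\item[(B)]
$\displaystyle [a_1,\ldots,a_k,\bar b]=\sum_{i:\ a_i\notin\{a_1,\ldots,a_{i-1}\}}[a_1-a_i,\ldots,a_i,\ldots,a_k-a_i,\bar b]$,
\end{itemize}
where $a_i$ stays in the $i$-th place and $\bar b$ denotes the remaining entries. For a component $F$ of the fixed locus of a $G$-variety $X$, let $a_1,\ldots,a_n$ be the weights of $G$ in the tangent space of $X$ at a point of $F$. By \cite[Theorem 3]{KPT},
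$$
\beta(X):=\sum_{F}\,[a_1,\ldots,a_n]\in\cB_n(G)
$$
is a $G$-equivariant birational invariant.

We show that all symbols and relations involving the zero character can be discarded. Let $\cL_n(G)$ be the abelian group generated by symmetric symbols
$$
\{a_1,\ldots,a_n\},\qquad a_i\in A\setminus 0,\quad \sum_i\bZ a_i=A,
$$
subject only to
\begin{itemize}
\item[(L)]
$\{a_1,a_2,\bar b\}=\{a_1,a_2-a_1,\bar b\}+\{a_1-a_2,a_2,\bar b\}$, \quad for $a_1\ne a_2$.
\end{itemize}
Replacing braces by brackets gives a surjection
$$
\pi:\cL_n(G)\ra\cB_n(G),
$$
whose kernel is spanned by the symbols $\{a,-a,\ldots\}$ (Proposition~\ref{prop:comp}).

In Section~\ref{sect:blow} we assign to each fixed component $F$ an explicit element $\lambda(F)\in\cL_n(G)$, built from Chern numbers of $F$ and of its normal bundle. For an isolated fixed point, it is $\{a_1,\ldots,a_n\}$. If $\dim F\ge1$, order the weights so that $a_n=0$ and put
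$$
\gamma(F):=(1-\chi(\cO_F))\,[a_1,\ldots,a_{n-1}]\in\cB_{n-1}(G);
$$
for a point, put $\gamma(F):=0$.

\begin{theo}
\label{thm:main}
The classes
$$
\lambda(X):=\sum_F\lambda(F)\in\cL_n(G),\qquad \gamma(X):=\sum_F\gamma(F)\in\cB_{n-1}(G)
$$
are $G$-equivariant birational invariants, and
$$
\beta(X)=\pi(\lambda(X))+\epsilon(\gamma(X)),
$$
where $\epsilon$ appends a zero to a symbol. In particular, for actions with finitely many fixed points, the sum of the symbols is already invariant in $\cL_n(G)$.
\end{theo}

The new part is $\lambda$; the correction $\gamma$ is a variant of the refined invariants in \cite{KPT}.

\begin{exam}
For all $n\ge2$ we have $\cB_n(\bZ/2\bZ)=0$ and $\cL_n(\bZ/2\bZ)=\bZ$. For every cyclic $G$ and every $n$, the group $\cL_n(G)$ has positive rank, and $\lambda(X)$ determines the holomorphic Lefschetz number of a generator of $G$ (Section~\ref{sect:comp}).
\end{exam}

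Our second result says that Theorem~\ref{thm:main} is optimal. A {\em local term}, with values in an abelian group $Q$, is a function of fixed components of the form
$$
\iota(F)=c(a_1,\ldots,a_n)+\varphi[F,N_F].
$$
Here $c$ is a symmetric function of the weights, and $\varphi$ is an additive function of the complex bordism class of $F$ with its normal $G$-bundle. For example, $\varphi$ can be any linear combination of Chern numbers of $F$ and of the eigenbundles of $N_F$, with coefficients depending on the weights.

\begin{theo}
\label{thm:univ}
For a local term $\iota$, the following are equivalent:
\begin{itemize}
\item[(i)] there is a homomorphism $\psi:\cL_n(G)\oplus\cB_{n-1}(G)\ra Q$, necessarily unique, such that $\iota(F)=\psi(\lambda(F),\gamma(F))$ for all $F$;
\item[(ii)] for every blowup of a smooth $G$-stable center, $\iota(F)$ is the sum of $\iota(F')$ over the fixed components $F'$ lying above $F$.
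\end{itemize}
If $Q$ has no $|G|$-torsion, they are also equivalent to
\begin{itemize}
\item[(iii)] $\sum_F\iota(F)$ is a $G$-equivariant birational invariant.
\end{itemize}
\end{theo}

The hypothesis on torsion cannot be omitted (Remark~\ref{rema:tors}). Theorem~\ref{thm:univ} is an equivariant counterpart of the fact that the Todd genus is the universal birational invariant of complex bordism classes, cf.\ \cite[Section 4.5]{LM}.

The class $\beta$ has been refined in \cite{KPT} and \cite{HKT}, and most thoroughly by the equivariant Burnside group of Kresch and Tschinkel \cite{KT1}, \cite{KT2}; see the survey \cite{KT3}. These refinements record birational types of strata with their normal weights, and symbols with two opposite nonzero weights vanish in all of them. Some invariants of $\bZ/2\bZ$- and $\bZ/3\bZ$-actions in dimensions 2 and 3 that involve degrees of normal bundles appear in \cite{CKK}. Our third result shows that $\lambda$ carries new information even when the Burnside symbols are supplemented by all Lefschetz numbers.

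\begin{theo}
\label{thm:new}
Let $\ell\equiv5\pmod 7$ be a sufficiently large prime and $G=\bZ/7\ell\bZ$. There exist $G$-threefolds $X,Y$, with finitely many fixed points, such that
\begin{itemize}
\item $\beta(X)=\beta(Y)=0$, and all Burnside symbols of $X$ and $Y$ with nontrivial stabilizer vanish;
\item $\chi(X,\cO_X)=\chi(Y,\cO_Y)$ as virtual representations of $G$;
\item $\lambda(X)\neq\lambda(Y)$.
\end{itemize}
\end{theo}

The difference is detected by periods, modulo $\ell+1$, of the cusp form $\eta(\tau)^3\eta(7\tau)^3$. In \cite{KPT}, modular symbols of higher weight appear only on the automorphic side, with no birational counterpart. Theorem~\ref{thm:new} provides one in weight 3.

Section~\ref{sect:rel} contains the algebraic identity behind Theorem~\ref{thm:main}, which is proved in Sections~\ref{sect:blow} and~\ref{sect:comp}. Theorems~\ref{thm:univ} and~\ref{thm:new} are proved in Sections~\ref{sect:univ} and~\ref{sect:three}.

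\section{The algebra of symbols}
\label{sect:rel}

Let $R^0$ be the quotient of the polynomial ring $\bZ[x_a: a\in A\setminus0]$ by the relations
\begin{equation}
\label{eqn:R1}
x_ax_b=x_ax_{b-a}+x_{a-b}x_b,\qquad a\ne b.
\end{equation}
The {\em type} of a monomial is the subgroup of $A$ generated by its indices. The three terms of \eqref{eqn:R1} have the same type. Hence $R^0$ is a direct sum according to degree and type, and $\cL_n(G)$ is the summand of degree $n$ and type $A$.

Put $h_a:=x_a+x_{-a}$. Let $R$ be the quotient of $R^0[h]$, with $\deg h=1$, by the relations
\begin{equation}
\label{eqn:R2}
hx_a=h_ax_a,\qquad a\in A\setminus0.
\end{equation}

\begin{lemm}
\label{lemm:ring}
If $a$, $c$ and $b=a+c$ are nonzero, then in $R^0$ we have
\begin{equation}
\label{eqn:aux}
h_ax_b=h_cx_b,\qquad x_ax_cx_{-b}+x_{-a}x_{-c}x_b=0.
\end{equation}
Moreover, $R=\bZ[h]\oplus R^0_{>0}$, and multiplication by $h$ preserves the type.
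\end{lemm}

\begin{proof}
Relation \eqref{eqn:R1} can be written as
$$
x_ax_c=x_b(x_a-x_{-c}).
$$
The left side is symmetric in $a$ and $c$, which gives the first identity. The same relation for the pair $(-c,-a)$ reads $x_{-a}x_{-c}=x_{-b}(x_{-c}-x_a)$. Multiplying the two relations by $x_{-b}$ and $x_b$, respectively, and adding, we get the second identity.

For $a\neq b$, the first identity gives
$$
h_ax_ax_b=h_{b-a}x_ax_b=h_bx_ax_b.
$$
Thus $x_a\mapsto h_ax_a$ respects the Koszul relations, and defines a module homomorphism from the augmentation ideal of the polynomial ring to $R^0_{>0}$. It sends $x_ax_b-x_ax_c-x_{-c}x_b$ to
$$
h_ax_a(x_b-x_c)-h_cx_{-c}x_b=(h_a-h_c)x_{-c}x_b=0.
$$
So it descends to an $R^0$-linear endomorphism of $R^0_{>0}$ which preserves the type. Letting $h$ act by this endomorphism makes $\bZ[h]\oplus R^0_{>0}$ a ring with the universal property of $R$.
\end{proof}

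In particular, $\cL_n(G)\subset R$. We now deform \eqref{eqn:R1}. Consider pairs $u=(a,t)$, where $a\in A$ and $t$ is a formal parameter, with the group law
$$
(a,t)+(b,s)=(a+b,\ t+s-hts),\qquad -(a,t)=\Big(-a,\ \frac{-t}{1-ht}\Big).
$$
Put
\begin{equation}
\label{eqn:xi}
\xi(a,t):=\frac{x_a}{1-x_{-a}t}\quad\text{for } a\ne0,\qquad \xi(0,t):=\frac1t.
\end{equation}
We compute in $R[[t_1,\ldots,t_k]]$, with the nonzerodivisors $t_i$ and $t_i-t_j$ inverted. The parameter of $(a_j,t_j)-(a_i,t_i)$ is a unit multiple of $t_j-t_i$.

\begin{prop}
\label{prop:key}
For all $a_1,\ldots,a_k\in A$ and $u_i=(a_i,t_i)$, we have
\begin{equation}
\label{eqn:key}
\prod_{i=1}^k\xi(u_i)=\sum_{i=1}^k\xi(u_i)\prod_{j\ne i}\xi(u_j-u_i).
\end{equation}
\end{prop}

\begin{proof}
Let $k=2$. Write $u=(a,t)$, $v=(b,s)$, and $w=v-u=(c,r)$, so that $s=r+t(1-hr)$. The claim is
$$
\xi(u)\xi(v)=\xi(u)\xi(w)+\xi(-w)\xi(v),
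$$
and it is symmetric in $u$ and $v$. By \eqref{eqn:R2},
$$
\xi(-w)=\frac{x_{-c}(1-hr)}{1-x_{-c}r}\ \text{ if } c\ne0,\qquad \xi(-w)=-\frac{1-hr}{r}\ \text{ if } c=0.
$$
We clear denominators, in four cases.

\smallskip
(1) $a,b,c\ne0$. We need
$$
x_ax_b(1-x_{-c}r)=x_ax_c(1-x_{-b}s)+x_{-c}x_b(1-hr)(1-x_{-a}t).
$$
The right side equals
\begin{multline*}
(x_ax_c+x_{-c}x_b)-r\,(x_ax_cx_{-b}+hx_{-c}x_b)\\
-t(1-hr)(x_ax_cx_{-b}+x_{-a}x_{-c}x_b).
\end{multline*}
The first bracket is $x_ax_b$ and the last one vanishes, by \eqref{eqn:R1} and \eqref{eqn:aux}. Since $hx_{-c}x_b=h_cx_{-c}x_b=h_ax_{-c}x_b$, the second bracket is $x_ax_{-c}x_b$.

(2) $c=0$, $a=b\ne0$. We need
$$
rx_a^2=x_a(1-x_{-a}s)-x_a(1-hr)(1-x_{-a}t).
$$
The right side is $rx_a(h-x_{-a})=rx_a^2$.

(3) $a=0$, $b=c\ne0$; the case $b=0$, $a\ne 0$ is symmetric. We need
$$
x_c(1-x_{-c}r)=x_c(1-x_{-c}s)+x_cx_{-c}\,t(1-hr),
$$
which follows from the formula for $s$.

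(4) $a=b=c=0$. We need $r=s-t(1-hr)$, which is that formula.

\smallskip
For $k\ge3$, apply \eqref{eqn:key} to $u_1,\ldots,u_{k-1}$, and then the case $k=2$ to each product $\xi(u_i)\xi(u_k)$. The left side of \eqref{eqn:key} becomes
$$
\sum_{i<k}\big(\xi(u_i)\xi(u_k-u_i)+\xi(u_k)\xi(u_i-u_k)\big)\prod_{j<k,\ j\ne i}\xi(u_j-u_i).
$$
The first summands are the terms of \eqref{eqn:key} with $i<k$. The second summands add up to $\xi(u_k)\prod_{i<k}\xi(u_i-u_k)$, by the induction hypothesis for the $k-1$ pairs $u_i-u_k$.
\end{proof}

\section{Behavior under blowups}
\label{sect:blow}

Make $R$ an algebra over the complex cobordism ring by
$$
[Y]\mapsto\chi(\cO_Y)h^{\dim Y}.
$$
We use Chern classes and push-forwards in $\MU^{\mathrm{even}}(F)\otimes_{\MU^*}R$, for smooth projective $F$, and write $\int_F$ for the push-forward to a point. The formal group law of this theory is $t+s-hts$. For line bundles $L_i$ we have
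$$
\int_Fc_1(L_1)\cdots c_1(L_j)=h^{\dim F-j}\,\chi\Big(F,\prod_i(1-L_i^{-1})\Big),
$$
and this is zero for $j>\dim F$.

We need Quillen's formula \cite[Theorem 1]{Q}. Let $p:\bP(V)\ra Z$ be the bundle of lines in a vector bundle with Chern roots $t_i$, and let $f$ be a power series. Then
\begin{equation}
\label{eqn:quillen}
p_*f\big(c_1(\cO(-1))\big)=\sum_if(t_i)\prod_{j\ne i}\xi\big((0,t_j)-(0,t_i)\big).
\end{equation}
The right side is a symmetric power series in the $t_i$, to be evaluated at the Chern classes of $V$.

Let $N=\bigoplus_{a\ne0}N_a$ be a $G$-vector bundle without trivial weights, on a variety with trivial action. Its {\em roots} are the pairs $u=(a,t)$, with $t$ a Chern root of $N_a$. Put $\xi(N):=\prod\xi(u)$, the product over all roots. For a fixed component $F\subset X$, define
\begin{equation}
\label{eqn:lambda}
\lambda(F):=\int_F\xi(N_{F/X})\in R.
\end{equation}
This element has degree $\dim X$, and its type is the subgroup generated by the weights. For faithful actions it therefore lies in $\cL_n(G)$.

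\begin{exam}
\label{exam:curve}
Let $F$ be a curve of genus $g$ whose normal bundle is a sum of line bundles of weights $a_i$ and degrees $e_i$. Then
$$
\lambda(F)=x_{a_1}\cdots x_{a_{n-1}}\Big((1-g)h+\sum_ie_ix_{-a_i}\Big).
$$
On a surface, blowing up a point of $F$ lowers $e_1$ by one and creates a fixed point with weights $a_1,-a_1$. The two changes cancel. Since $\beta$ does not see the first change, the second has to vanish in $\cB_2(G)$.
\end{exam}

\begin{prop}
\label{prop:blow}
Let $\tilde X\ra X$ be the blowup of a smooth $G$-stable subvariety $W$ of codimension at least 2, and $F$ a component of $X^G$. Then
$$
\lambda(F)=\sum_{F'}\lambda(F'),\qquad \gamma(F)=\sum_{F'}\gamma(F'),
$$
where $F'$ runs over the components of $\tilde X^G$ above $F$. The first identity holds in $R$ for actions in any dimension, faithful or not.
\end{prop}

\begin{proof}
Let $Z$ run over the components of $W^G$ contained in $F$. Decompose the restriction of $V:=N_{W/X}$ to $Z$ as $\bigoplus_{a\in A}V_a$; then $V_0=N_{Z/F}$. Let $u_i=(a_i,t_i)$, $1\le i\le k$, be the roots of this restriction, now including those of weight zero. Put
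$$
U:=N_{Z/W},\qquad \Pi_i:=\prod_{j\ne i}\xi(u_j-u_i).
$$
The components $F'$ are the proper transform $\tilde F$, which is absent if $F\subseteq W$, and the nonempty bundles $\bP(V_a)\ra Z$ with $a\ne0$. The normal bundle of $\bP(V_a)$ has a filtration with quotients $U$, $\cO(-1)$, and $V_b\otimes\cO(1)$ for $b\ne a$. By \eqref{eqn:quillen},
\begin{equation}
\label{eqn:Va}
\lambda(\bP(V_a))=\int_Z\xi(U)\sum_{a_i=a}\xi(u_i)\Pi_i.
\end{equation}

To compare $F$ with $\tilde F$, let $\mathcal X$ be the blowup of $X\times\bP^1$ in $W\times0$, with trivial action on $\bP^1$. Its fiber over $0$ is the union of $\tilde X$ and $\bP(V\oplus\cO)$, which meet in $\bP(V)$. The proper transform $\mathcal F$ of $F\times\bP^1$ is a component of $\mathcal X^G$; it is the blowup of $F\times\bP^1$ in the union of the $Z\times0$. Its fiber over $\infty$ is $F$. Its fiber over $0$ is the normal crossing divisor $\tilde F+P$, where
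$$
P=\coprod_Z\bP(V_0\oplus\cO),\qquad \tilde F\cap P=\coprod_Z\bP(V_0).
$$
The normal bundle $\mathcal N$ of $\mathcal F$ restricts to the normal bundles of $F$ in $X$, of $\tilde F$ in $\tilde X$, of $P$ in $\bP(V\oplus\cO)$, and of $\tilde F\cap P$ in $\bP(V)$. The two fibers are linearly equivalent, so the formal group law gives
$$
\lambda(F)=\lambda(\tilde F)+\int_P\xi(\mathcal N)-h\int_{\tilde F\cap P}\xi(\mathcal N).
$$
Applying \eqref{eqn:quillen} twice more, we find
\begin{align*}
\int_P\xi(\mathcal N)&=\sum_Z\int_Z\xi(U)\Big(\prod_j\xi(u_j)+\sum_{a_i=0}\xi(-u_i)\Pi_i\Big),\\
\int_{\tilde F\cap P}\xi(\mathcal N)&=\sum_Z\int_Z\xi(U)\sum_{a_i=0}\Pi_i.
\end{align*}
For $a_i=0$ we have $\xi(-u_i)-h=-\xi(u_i)$. Hence
$$
\lambda(F)-\lambda(\tilde F)=\sum_Z\int_Z\xi(U)\Big(\prod_j\xi(u_j)-\sum_{a_i=0}\xi(u_i)\Pi_i\Big).
$$
By \eqref{eqn:key} and \eqref{eqn:Va}, this is the sum of all $\lambda(\bP(V_a))$ with $a\neq0$.

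For $\gamma$ we follow the proof of \cite[Theorem 3]{KPT}. We have $\gamma(\tilde F)=\gamma(F)$ when $\tilde F$ is present, and $\chi(\cO_{\bP(V_a)})=\chi(\cO_Z)$. If $Z$ is a point, the $\bP(V_a)$ contribute zero, and so does $F$ when $F=Z$. Otherwise, let $\bar b$ be the weights of the tangent space of $W$ along $Z$, with one zero deleted. Up to the factor $1-\chi(\cO_Z)$, the classes $\gamma(\bP(V_a))$ are the terms with $a_i\ne0$ on the right side of (B) in $\cB_{n-1}(G)$. If $V_0=0$, then $F=Z$ and their sum is $\gamma(F)$. If $V_0\ne0$, the remaining term equals the left side of (B), so their sum is zero.
\end{proof}

By equivariant weak factorization \cite{AKMW}, \cite{AT}, any two equivariantly birational $G$-varieties are connected by blowups and blowdowns with smooth $G$-stable centers. This proves the invariance of $\lambda(X)$ and $\gamma(X)$.

\section{Comparison with known invariants}
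\label{sect:comp}

\begin{prop}
\label{prop:comp}
The map $\pi$ identifies $\cB_n(G)$ with the quotient of $\cL_n(G)$ by the symbols $\{a,-a,\ldots\}$. For a fixed component $F$ with weights $a_1,\ldots,a_n$,
$$
\pi(\lambda(F))=\chi(\cO_F)\,[a_1,\ldots,a_n].
$$
\end{prop}

\begin{proof}
Relation (B) with $k=2$ implies (L), as well as
$$
[a,a,\ldots]=[a,0,\ldots],\qquad [a,-a,\ldots]=0\quad(a\neq 0).
$$
Thus $\pi$ is well defined and surjective, and it kills the symbols in question.

Let $\bar R$ be the quotient of $R$ by all $x_ax_{-a}$, and put $x_0:=h$. In $\bar R$ we have $x_a^2=x_0x_a$. Together with \eqref{eqn:R1}, this shows that $[a_1,\ldots,a_n]\mapsto x_{a_1}\cdots x_{a_n}$ respects (B) for $k=2$. The other relations follow from these, by \cite[Proposition 2.1]{HKT}. We obtain an inverse to the map induced by $\pi$.

Over $\bar R$ we have $\xi(a,t)=x_a$ for $a\ne0$. Hence the image of $\lambda(F)$ is $\chi(\cO_F)\,x_{a_1}\cdots x_{a_n}$.
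\end{proof}

The formula for $\beta(X)$ follows, and the proof of Theorem~\ref{thm:main} is complete.

Now let $G$ be cyclic, with generator $g$. The assignment
$$
h\mapsto1,\qquad x_a\mapsto\frac1{1-a(g)^{-1}}
$$
respects \eqref{eqn:R1} and \eqref{eqn:R2}, and defines a homomorphism $\ev_g:R\ra\bC$. It is nonzero on every symbol. It transforms $\xi(a,c_1(L))$ into the $K$-theory class $(1-a(g)^{-1}L^{-1})^{-1}$. By the holomorphic Lefschetz formula \cite{AS},
$$
\ev_g(\lambda(X))=\sum_i(-1)^i\,\mathrm{tr}\big(g\mid H^i(X,\cO_X)\big).
$$

\section{Universality}
\label{sect:univ}

Let $\cD$ be the bordism ring of pairs $[F,N]$, where $N=\bigoplus_{a\ne0}N_a$, graded by $\dim F+\mathrm{rk}\,N$ and by the type, i.e., the subgroup generated by the weights of $N$. It is the direct sum of the groups $\MU_*(\prod_aB\mathrm U(r_a))$. Hence it is a polynomial ring over $\MU_*$ in the classes
$$
e_{a,j}:=[\bP^j,\cO(-1)\otimes a],\qquad a\ne0,\quad j\ge0;
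$$
see \cite{tD}. Formula \eqref{eqn:lambda} defines a ring homomorphism $\lambda:\cD\ra R$, with $\lambda(e_{a,0})=x_a$ and $\lambda[\bP^1]=h$.

In this section, auxiliary $G$-varieties $Y,T$ have any dimension and need not be faithful. Put $D(Y):=\sum_F[F,N_{F/Y}]\in\cD$. This class is homogeneous for both gradings, and $D(Y\times T)=D(Y)D(T)$.

\begin{lemm}
\label{lemm:ker}
The kernel of $\lambda:\cD\ra R$ is generated by the elements $\delta=D(Y')-D(Y)$ of the following two kinds:
\begin{itemize}
\item $Y$ and $Y'$ are rational, of the same dimension, with trivial action;
\item $Y$ is a product of projective lines with linear actions, and $Y'$ is its blowup in a fixed point.
\end{itemize}
\end{lemm}

\begin{proof}
These elements lie in the kernel, by the definition of $\lambda$ and Proposition~\ref{prop:blow}. We work modulo the ideal they generate, and abbreviate $e_{a,0}$ and $[\bP^1]$ to $x_a$ and $h$.

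The ring $\MU_*$ is generated by projective spaces and Milnor hypersurfaces. These are rational, hence congruent to powers of $h$. Blowing up a point with weights $a,\ldots,a$ gives $e_{a,j}\equiv x_a^{j+1}$. So the quotient ring is generated by $h$ and the $x_a$.

Blowing up a point with distinct nonzero weights $a,b$ gives \eqref{eqn:R1}. Blowing up a point with weights $a,0$ gives $hx_a\equiv e_{a,1}+x_ax_{-a}$, which is \eqref{eqn:R2}. Thus $\lambda$ induces an isomorphism from the quotient to $R$.
\end{proof}

\begin{lemm}
\label{lemm:span}
The classes $D(T)$ span $\cD[1/|G|]$.
\end{lemm}

\begin{proof}
For $a\neq0$ of order $m$, let $T_{a,j}\subset\bP^{j+2}$ be the Fermat hypersurface of degree $m$, with $G$ scaling the first coordinate by $a$. Its fixed locus is a hypersurface of degree $m$ in $\bP^{j+1}$, with normal bundle $\cO(1)\otimes a$. Therefore
$$
D(T_{a,j})\in\pm m\,e_{a,j}+\sum_{i<j}\MU_*\,e_{a,i}.
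$$
These classes and $\MU_*$ generate $\cD[1/|G|]$ as a ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Proposition~\ref{prop:blow} and weak factorization give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Let $E$ be an elliptic curve with trivial action, and $\bP^1_a$ the projective line with weight $a$ at the origin. An isolated fixed point gives $(\lambda,\gamma)=(\{a_1,\ldots,a_n\},0)$. The component of the origin in $E\times\prod_{i<n}\bP^1_{a_i}$ gives $(0,[a_1,\ldots,a_{n-1}])$. Hence $\psi$ is unique.

Assume either (ii), or (iii) together with the absence of $|G|$-torsion. Since $\chi(\cO_F)\,c(a_1,\ldots,a_n)$ is an additive function of $[F,N_F]$, we may change $\varphi$ and write
$$
\iota(F)=(1-\chi(\cO_F))\,c(a_1,\ldots,a_n)+\varphi[F,N_F].
$$

Let $a_1,\ldots,a_k,\bar b$ be $n-1$ characters generating $A$, with $k\ge2$. Let $Y'$ be the blowup of the origin in $Y=\prod_{i\le k}\bP^1_{a_i}$. Let $T$ be the product of $E$ with the curves $T_{b,0}$, for $b$ in $\bar b$, where $T_{0,0}:=\bP^1$. Every fixed component of $Y\times T$ or $Y'\times T$ has a factor $E$. So its bordism class and Todd genus vanish, and $\iota=c$ on it.

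All components of $T^G$ have the same weights, and their number divides a power of $|G|$. Above each of them, the change of $\iota$ under $Y'\times T\ra Y\times T$ is the value of $c(\,\cdot\,,0)$ on relation (B). Under either hypothesis, this value is zero. Thus $c(\,\cdot\,,0)$ defines a homomorphism $\psi_2:\cB_{n-1}(G)\ra Q$. Subtracting $\psi_2\circ\gamma$, we may assume that $\iota=\varphi$.

It remains to show that $\varphi$ kills the part of $\mathrm{Ker}(\lambda)$ of degree $n$ and type $A$. By Lemma~\ref{lemm:ker}, this part is spanned by products $\delta\cdot[F,N]$ of that degree and type, where $F$ is smooth, irreducible and projective, and $N$ is algebraic.

Under (ii), take $T=\bP(N\oplus\cO)$, which has $F$ as a fixed component, with normal bundle $N$. Connect $Y$ and $Y'$ by blowups and blowdowns, multiply by $T$, and apply (ii) to the components above $F$. This gives $\varphi(\delta\cdot[F,N])=0$.

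Under (iii), we have $\varphi(\delta\cdot D(T))=0$ whenever the product has degree $n$ and type $A$, since $Y\times T$ and $Y'\times T$ are then birational faithful $G$-varieties of dimension $n$. By Lemma~\ref{lemm:span}, $\varphi(\delta\cdot[F,N])$ is killed by a power of $|G|$, so it vanishes.
\end{proof}

\begin{rema}
\label{rema:tors}
Let $G=Q=\bZ/p\bZ$, with $p\ge5$ prime and $n\ge3$. Apply the equivariant localization formula modulo $p$ to the sum of squares of the Chern roots of $X$. We obtain a local term whose sum is always zero, for degree reasons, so (iii) holds. On an isolated point it equals $\sum a_i^2/\prod a_i$. Its value on relation (L) is $3/\prod b_j\ne0$, so (i) fails.
\end{rema}

\section{Case $n=3$: a cusp form of weight 3}
\label{sect:three}

We evaluate symbols on products of Eisenstein series of weight 1, an idea due to Borisov and Gunnells \cite{BG}. These products satisfy (L) up to Eisenstein series of weight 2. We remove the error modulo $\ell+1$ by a norm relation, similar to those for Kato's Euler system \cite{Kato}.

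Throughout, $\ell\equiv5\pmod7$ is a prime, $A=\bZ/7\bZ\oplus\bZ/\ell\bZ$, and $q=e^{2\pi i\tau}$. In this section $\pi$ denotes the number.

\subsection*{Eisenstein series}
For a lattice $L\subset\bC$, let $s_L$ be the $L$-periodic function obtained from the Weierstrass function $\zeta_L$ by subtracting an $\bR$-linear function. Let $e_L$ be the lattice function of weight 2 which equals $\frac{\pi^2}3(E_2(\tau)-\frac3{\pi\,\mathrm{Im}\,\tau})$ for $L=\bZ\tau+\bZ$. Off $L$, put
$$
p_L:=\wp_L+e_L,\qquad t_L:=\wp_L-s_L^2,
$$
and set $s_L(0):=0$ and $t_L(0):=2e_L$. The function $s_L$ is odd of weight 1, while $p_L$ and $t_L$ are even of weight 2. The classical addition formula
$$
(s(z_1)+s(z_2)+s(z_3))^2=\wp(z_1)+\wp(z_2)+\wp(z_3),
$$
for $z_1+z_2+z_3=0$ and $z_i\notin L$, can be written as
\begin{equation}
\label{eqn:add}
2\sum_{i<j}s(z_i)s(z_j)=\sum_it(z_i).
\end{equation}

For $L\subset L'$ of index a power of $\ell$ and $z\in L\otimes\bQ$, we have
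\begin{equation}
\label{eqn:dist}
\begin{gathered}
s_{L'}(z)=\sum_{y\in L'/L}s_L(z+y),\qquad p_{L'}(z)=\sum_{y\in L'/L}p_L(z+y),\\
t_{L'}(z)=[L':L]\sum_{y\in L'/L}t_L(z+y),
\end{gathered}
\end{equation}
where $z\notin L'$ in the formula for $p$. The first two are Eisenstein's distribution relations \cite{Weil}.

For the third, we may assume that $L=\bZ\tau+\bZ$ and $L'=\bZ\tau+\ell^{-1}\bZ$. For $z=x\tau+y$ with $0\le x<1$, put $\omega=e^{2\pi iz}$ and
$$
g_{x,y}(\tau):=q^{(x^2-x+1/6)/2}\,(1-\omega)\prod_{m\ge1}(1-q^m\omega)(1-q^m/\omega),
$$
with the factor $1-\omega$ replaced by $\mathrm{Im}\,\tau$ if $z\in L$. For $z\notin L$, this is a constant multiple of $e^{\pi ix^2\tau}\theta(z)/\eta(\tau)$, with $\theta$ the odd theta function. The identities
$$
s=\frac{\theta'}\theta+2\pi ix,\qquad \wp=-\Big(\frac{\theta'}\theta\Big)'+4\pi i\,\partial_\tau\log\eta,\qquad \theta''=4\pi i\,\partial_\tau\theta
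$$
give $t_L(z)=-4\pi i\,\partial_\tau\log g_{x,y}$. For $z\in L$, this equality holds by the definition of $t_L(0)$. Now differentiate
$$
\prod_{j\bmod\ell}g_{x,y+j/\ell}(\tau)=g_{x,\ell y}(\ell\tau).
$$

\subsection*{The cusp form}
We view forms of weight 3 for $\Gamma_1(7)$, holomorphic or not, as functions $B(L,P)$ of a lattice and a point $P\in\bC/L$ of order 7. Put
$$
T_\ell B(L,P)=\frac1\ell\sum_{L'}B(L',P),\qquad \sigma B(L,P)=B(L,\ell P),
$$
where $L'$ runs over the lattices containing $L$ with index $\ell$. For $u\in\bZ/7\bZ$, write $s_u$ for $s_L(uP)$, and similarly $t_u$ and $p_u$.

The space of cusp forms of weight 3 for $\Gamma_1(7)$ is one-dimensional, spanned by $\Phi=\eta(\tau)^3\eta(7\tau)^3$. We will use the following sums, over $\phi\in\{\pi/7,2\pi/7,4\pi/7\}$:
\begin{align*}
c_j&:=\sum_\phi\csc^2(2^j\phi)\cot\phi,\\
c_j'&:=\sum_\phi\big(\csc^2(2^j\phi)\sin2\phi+4\sin^2(2^j\phi)\cot\phi\big).
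\end{align*}
They depend on $j$ modulo 3, and direct evaluation gives
\begin{equation}
\label{eqn:trig}
(c_0,c_1,c_2)=\tfrac8{\sqrt7}\,(4,1,2),\qquad (c_0',c_1',c_2')=\sqrt7\,(3,3,5).
\end{equation}

\begin{lemm}
\label{lemm:cusp}
We have
$$
\Psi:=\sum_{w=1,2,4}(p_w+2p_{2w}-3p_{4w})\,s_w=-24\sqrt7\,\pi^3\,\Phi.
$$
Moreover, $\sigma\Phi=-\Phi$ and $T_\ell\Phi=0$.
\end{lemm}

\begin{proof}
Since $1+2-3=0$, the terms $e_L$ cancel and $\Psi$ is holomorphic. Multiplying $P$ by a quadratic residue preserves $\Psi$, and multiplying it by a nonresidue, such as $\ell$, changes the sign.

At the three cusps where $P\notin\bR+L$, all $\wp_L(uP)$ with $u\ne0$ tend to $-\pi^2/3$, so $\Psi$ vanishes. For the other three it suffices to take $P=1/7$. For real $z$ we have
\begin{align*}
\wp(z)&=\pi^2\csc^2\pi z-\pi^2/3+16\pi^2\sin^2(\pi z)\,q+O(q^2),\\
s(z)&=\pi\cot\pi z+4\pi\sin(2\pi z)\,q+O(q^2).
\end{align*}
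Hence, by \eqref{eqn:trig},
\begin{align*}
\Psi&=\pi^3(c_0+2c_1-3c_2)+4\pi^3(c_0'+2c_1'-3c_2')\,q+O(q^2)\\
&=-24\sqrt7\,\pi^3q+O(q^2).
\end{align*}
This proves the formula and the equality $\sigma\Phi=-\Phi$.

By Jacobi's identity for $\eta^3$, all exponents in $\Phi$ have the form $(m_1^2+7m_2^2)/8$, so they are squares modulo 7. The eigenvalue of $T_\ell$ is the coefficient of $q^\ell$, which is therefore zero.
\end{proof}

The usual formulas for the adjoints of $T_\ell$ and $\sigma$ under the Petersson product do not require holomorphy. So for every bounded-at-the-cusps form $B$ below,
\begin{equation}
\label{eqn:adj}
\langle T_\ell B,\Phi\rangle=0,\qquad \langle\sigma B,\Phi\rangle=-\langle B,\Phi\rangle.
\end{equation}
Put $\Gamma(u,w):=\langle p_us_w,\Phi\rangle$ for $u\ne0$. Let $\Lambda\subset\bC$ be the subgroup generated by all $\Gamma(u,w)$ and all $\frac12\langle t_us_w,\Phi\rangle$. It is finitely generated and {\em independent of $\ell$}.

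\subsection*{A functional on symbols}

\begin{prop}
\label{prop:rho}
There is a homomorphism
$$
\rho:\cL_3(G)\ra\bC/(\ell+1)\Lambda
$$
such that, for every generator $a=(u,a')$ of $A$ and every $d=(w,0)$,
$$
\rho\{a,-a,d\}=\Gamma(u,w)-\Gamma(2u,w)\qquad(w\ne0).
$$
\end{prop}

\begin{proof}
Let $B(L,P,c)$ be a function of weight 3 which also depends on a point $c\in\bC/L$ of order $\ell$. Put
\begin{gather*}
\Theta B(L,P):=\sum_{L'}\ \sum_{0\ne c\in\ell^{-1}L/L'}B(L',P,c)-\ell^2\sum_{0\ne c\in\ell^{-1}L/L}B(L,P,c),\\
\vartheta(B):=\frac{\langle\Theta B,\Phi\rangle}{\ell^2(\ell-1)}.
\end{gather*}
For $a=(u,a')\in A$, write $s_a$ for $s_L(uP+a'c)$, and similarly $t_a$ and $p_a$. We claim that
\begin{equation}
\label{eqn:claim}
\vartheta(t_as_d)\in2(\ell+1)\Lambda\qquad\text{for all } a=(u,a'),\ d=(w,d').
\end{equation}
Let $B=t_us_w$. If $a'=d'=0$, then
$$
\Theta(t_as_d)=\ell(\ell-1)T_\ell B-\ell^2(\ell^2-1)B,
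$$
so $\vartheta(t_as_d)=-(\ell+1)\langle B,\Phi\rangle$.

Otherwise, let $S_2$ and $S_1$ be the first and the second sum in the definition of $\Theta(t_as_d)$, with the terms $c=0$ included. Put $H=\ell^{-1}L/L$. Fix $L'$, put $C=L'/L$, and expand $t_{L'}$ and $s_{L'}$ by \eqref{eqn:dist}. The resulting pairs of translates run once through all $(y_1,y_2)\in H^2$ with $d'y_1-a'y_2\in C$. A nonzero element of $H$ lies in exactly one subgroup $C$, and zero lies in all $\ell+1$ of them. Therefore
$$
S_2=\ell\Big(\sum_{y_1,y_2\in H}t_L(uP+y_1)\,s_L(wP+y_2)+\ell S_1\Big).
$$
By \eqref{eqn:dist} and homogeneity,
\begin{equation}
\label{eqn:full}
\sum_{y\in H}t_L(z+y)=t_L(\ell z),\qquad \sum_{y\in H}s_L(z+y)=\ell\,s_L(\ell z).
\end{equation}
Thus $S_2=\ell^2(\sigma B+S_1)$, and
$$
\Theta(t_as_d)=(S_2-\ell T_\ell B)-\ell^2(S_1-B)=\ell^2(\sigma B+B)-\ell T_\ell B.
$$
By \eqref{eqn:adj}, $\vartheta(t_as_d)=0$. This proves \eqref{eqn:claim}.

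Now put $\rho\{a,b,d\}:=\vartheta(s_as_bs_d)$. For distinct nonzero $a,b$, apply \eqref{eqn:add} to $a$, $-b$, $b-a$:
$$
s_as_b-s_as_{b-a}-s_{a-b}s_b=-\tfrac12(t_a+t_b+t_{b-a}).
$$
By \eqref{eqn:claim}, $\rho$ respects (L).

Finally, let $a$ and $d$ be as in the statement. Since $s_as_{-a}=t_a+\frac12t_0-p_a$, we have $\rho\{a,-a,d\}=-\vartheta(p_as_d)$ modulo $(\ell+1)\Lambda$. For $M=L$ or $L'$, the sum of $p_M(uP+a'c)$ over all $c\in\ell^{-1}L/M$ is $\ell^2p_{\ell u}$. By \eqref{eqn:dist} and \eqref{eqn:full}, $\sum_{L'}s_{L'}(wP)=\ell(s_w+s_{\ell w})$. Hence
$$
\Theta(p_as_d)=\ell^3p_{\ell u}(s_w+s_{\ell w})-\ell T_\ell(p_us_w)-\ell^2(\ell^2p_{\ell u}-p_u)s_w,
$$
and \eqref{eqn:adj} gives
$$
-\vartheta(p_as_d)=\Gamma(u,w)+\ell\,\Gamma(\ell u,w).
$$
It remains to use $\ell\equiv-1\pmod{\ell+1}$ and $\ell\equiv-2\pmod7$.
\end{proof}

Let $\kappa$ be the quadratic character modulo 7. For nonzero $u,w\in\bZ/7\bZ$, put
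$$
z(u,w):=\sum_{a'\in(\bZ/\ell\bZ)^\times}\{(u,a'),-(u,a'),(w,0)\},
$$
and define
$$
z:=\sum_{w\ne0}\kappa(w)\big(2z(2w,w)-z(4w,w)\big).
$$
By Proposition~\ref{prop:rho},
\begin{align*}
\rho(z)&=(\ell-1)\sum_{w\ne0}\kappa(w)\big(\Gamma(w,w)+2\Gamma(2w,w)-3\Gamma(4w,w)\big)\\
&=2(\ell-1)\langle\Psi,\Phi\rangle\equiv-4\langle\Psi,\Phi\rangle.
\end{align*}
By Lemma~\ref{lemm:cusp}, $4\langle\Psi,\Phi\rangle$ is a nonzero element of $\Lambda$, independent of $\ell$. It does not lie in $(\ell+1)\Lambda$ once $\ell$ is large. Thus $\rho(z)\ne0$ for large $\ell$.

\subsection*{Proof of Theorem~\ref{thm:new}}
Put $N=7\ell$. The element $z$ is a difference of two sums, each of $m=9(\ell-1)$ symbols $\{a_i,-a_i,d_i\}$, where $a_i$ generates $A$ and $d_i\ne0$. We associate a threefold with each of the two sums.

Let $C$ be the smooth projective model of the curve
$$
y_i^N=f_i(x),\qquad i=1,\ldots,m,
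$$
where the $f_i$ have degree $N$ and their product has distinct roots. It is an irreducible $\mu_N^m$-cover of $\bP^1$. An element of $\mu_N^m$ with a fixed point lies in one of the factors. A nontrivial element $\zeta$ of a factor has $N^m$ fixed points, and acts by $\zeta$ on their tangent lines.

Let $G^m$ act on $C^3$, with the $i$-th factor $G_i$ acting on the three copies of $y_i$ by $a_i,-a_i,d_i$. Since $a_i$ is faithful, every stabilizer is contained in some $G_i$. So the kernel $K$ of the product map $G^m\ra G$ acts freely, and $C^3/K$ is a $G$-threefold. Its fixed locus consists of $N^{2m+1}$ points with weights $a_i,-a_i,d_i$, for each $i$. Let $X$ and $Y$ be the threefolds obtained from the two sums. Then
$$
\lambda(X)-\lambda(Y)=N^{2m+1}z.
$$
As $N$ is coprime to $\ell+1$, we get $\rho(\lambda(X))\ne\rho(\lambda(Y))$ for large $\ell$.

At every point with nontrivial stabilizer, the normal weights include the nontrivial restrictions of some $a_i$ and $-a_i$. Symbols with two opposite weights vanish in $\cB_3(G)$, and also in the Burnside group \cite{KT1}, \cite{KT2}. This proves the first assertion.

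It remains to compare the traces of $g\in G$ on the Euler characteristics of the structure sheaves. For $g=1$, both equal $\chi(\cO_C)^3/|K|$. For $g\ne1$, the trace is the average of the Lefschetz numbers on $C^3$ of the lifts of $g$ to $G^m$. Only the lifts in the factors $G_i$ have fixed points, so the trace is
$$
\frac1{|K|}\sum_i\nu(a_i(g))\,\nu(a_i(g)^{-1})\,\nu(d_i(g)),
$$
where $\nu(\zeta)=N^m/(1-\zeta^{-1})$ for $\zeta\ne1$, and $\nu(1)=\chi(\cO_C)$.

If $g$ has order $\ell$, the contribution of $z(u,w)$ is independent of $u$ and $w$, and the traces agree because $\sum_w\kappa(w)=0$. Otherwise we may assume, by Galois conjugation, that the character $(1,0)$ takes the value $e^{2\pi i/7}$ on $g$. Using $\sum_{j\bmod\ell}\csc^2(x+\pi j/\ell)=\ell^2\csc^2(\ell x)$, we find that the difference of the traces is proportional to
$$
\begin{array}{ll}
2c_1-c_2&\text{if $g$ has order $7$},\\[2pt]
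\ell^2(2c_2-c_0)-(2c_1-c_2)&\text{if $g$ has order $7\ell$}.
\end{array}
$$
Both vanish, by \eqref{eqn:trig}. \qed

\begin{rema}
Theorem~\ref{thm:new} establishes the independence of $\lambda$ from the other invariants. Its threefolds are of general type, and we have no examples among rational varieties. We also do not know whether $\pi$ and $\ev_g$ are jointly injective on $\cL_n(G)$ when $G$ has prime order.
\end{rema}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk.
Torification and factorization of birational maps.
{\em J. Amer. Math. Soc.}, 15:531--572, 2002.

\bibitem[AT]{AT}
D.~Abramovich and M.~Temkin.
Functorial factorization of birational maps for qe schemes in characteristic 0.
{\em Algebra Number Theory}, 13:379--424, 2019.

\bibitem[AS]{AS}
M.~F. Atiyah and I.~M. Singer.
The index of elliptic operators. III.
{\em Ann. of Math. (2)}, 87:546--604, 1968.

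\bibitem[BG]{BG}
L.~Borisov and P.~Gunnells.
Toric modular forms of higher weight.
{\em J. Reine Angew. Math.}, 560:43--64, 2003.

\bibitem[CKK]{CKK}
L.~Cavenaghi, L.~Katzarkov, and M.~Kontsevich.
Atoms meet symbols. Preprint, 2025.

\bibitem[tD]{tD}
T.~tom Dieck.
Bordism of $G$-manifolds and integrality theorems.
{\em Topology}, 9:345--358, 1970.

\bibitem[HKT]{HKT}
B.~Hassett, A.~Kresch, and Yu.~Tschinkel.
Symbols and equivariant birational geometry in small dimensions.
In {\em Rationality of varieties}, Progr. Math. 342, pages 201--236, 2021. arXiv:2010.08902.

\bibitem[Ka]{Kato}
K.~Kato.
$p$-adic Hodge theory and values of zeta functions of modular forms.
{\em Ast\'erisque}, 295:117--290, 2004.

\bibitem[KPT]{KPT}
M.~Kontsevich, V.~Pestun, and Yu.~Tschinkel.
Equivariant birational geometry and modular symbols.
{\em J. Eur. Math. Soc.}, 25:153--202, 2023. arXiv:1902.09894.

\bibitem[KT1]{KT1}
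A.~Kresch and Yu.~Tschinkel.
Equivariant birational types and Burnside volume. arXiv:2007.12538.

\bibitem[KT2]{KT2}
A.~Kresch and Yu.~Tschinkel.
Equivariant Burnside groups: structure and operations. arXiv:2105.02929.

\bibitem[KT3]{KT3}
A.~Kresch and Yu.~Tschinkel.
Invariants in equivariant birational geometry. arXiv:2602.23998.

\bibitem[LM]{LM}
M.~Levine and F.~Morel.
{\em Algebraic cobordism}. Springer, 2007.

\bibitem[Q]{Q}
D.~Quillen.
On the formal group laws of unoriented and complex cobordism theory.
{\em Bull. Amer. Math. Soc.}, 75:1293--1298, 1969.

\bibitem[W]{Weil}
A.~Weil.
{\em Elliptic functions according to Eisenstein and Kronecker}. Springer, 1976.

\end{thebibliography}

\end{document}
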